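# Percolation on Crump–Mode–Jagers trees: largest clusters and stable fluctuations for all $p\to1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berzunza proved a law of large numbers for the root cluster of bond percolation with $p\to1$ on a large Crump–Mode–Jagers (CMJ) tree. He asked for its fluctuations and for the sizes of the other large clusters. We find their joint limit in the whole range $1/n\ll 1-p\ll1$, conditionally on almost every realisation of the tree. The other clusters form a Poisson process of intensity $x^{-2}dx$, and the fluctuation of the root cluster is minus their compensated sum. Our moment assumption is necessary and sufficient for the first-order result. The centring is explicit when the reproduction measure is spread out, and we show that this condition cannot be weakened to "non-lattice".

## 1. Introduction

### 1.1 The model

A CMJ process starts from one individual $\varnothing$, born at time $0$. Each individual $u$ carries an independent copy $(\Xi_u,\chi_u)$ of a pair $(\Xi,\chi)$. Here $\Xi$ is the point process on $[0,\infty)$ of the ages at which the individual gives birth, and $\chi(z)\ge0$ is its weight at age $z$. We set $\chi(z)=0$ for $z<0$.

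Write $\sigma_u$ for the birth time of $u$ and $|u|$ for its generation. Let $T(t)$ be the family tree of the individuals born by time $t$, and put
$$N=N(t)=|T(t)|,\qquad Z=Z(t)=\sum_{u\in T(t)}\chi_u(t-\sigma_u).$$
The process *survives* if $N(t)\to\infty$. Let $\mu=\mathbb E\,\Xi$, $\hat\Xi(a)=\int e^{-az}\,\Xi(dz)$ and $L(a)=\mathbb E\,\hat\Xi(a)$. We scale time so that the Malthusian parameter is $1$, and use three hypotheses.

* **(H1)** $\mu$ is not concentrated on a lattice $h\mathbb Z$, $L(1)=1$, and $L(\theta_0)<\infty$ for some $\theta_0\in(0,1)$.
* **(H2)** $\mathbb E[\hat\Xi(\theta)^\gamma]<\infty$ for some $\theta\in(0,1)$ and $\gamma>1$.
* **(H3)** $\chi$ is not a.s. zero, and $\chi=\chi^+-\chi^-$ with $\chi^\pm$ nonnegative, nondecreasing and right-continuous. Moreover $\sup_z e^{-\theta z}\chi^\pm(z)\in L^\gamma$ for some $\theta\in(0,1)$ and $\gamma>1$.

(H3) holds for $\chi\equiv1$, which gives $Z=N$. It also holds when one counts living individuals, or keys in a search tree.

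Close each edge of $T(t)$ independently with probability $q=1-p$. Let $C_0$ be the weight of the root cluster. Let $C_1\ge C_2\ge\cdots$ be the weights of the other clusters, padded with zeros. Put $\beta=-L'(1)$ and $\beta_2=L''(1)$. For small $q>0$ define $a$, $\varepsilon$ and $s$ by
$$pL(a)=1,\qquad \varepsilon=q/\beta,\qquad s=\varepsilon Z^a .$$
Then $1-a=\varepsilon+O(\varepsilon^2)$. In the notation of [8], $a=\alpha_p/\alpha$ and $\beta=\alpha\bar\mu(\alpha)$.

### 1.2 Previous results

For general CMJ trees, the best result I know is Berzunza's [8, Theorem 1]. For $\chi\equiv1$ and the tree stopped at size $n$, it states that $C_0/n^a$ converges in probability to a constant whenever $q\to0$. It assumes (H1), (H2) with $\gamma=2$, and conditions on the characteristic that defines the size. That paper leaves three problems open: the next largest clusters, the fluctuations of $C_0$, and the largest clusters when $q\gg1/\log n$.

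More is known for special trees. Most of it concerns the window $q\sim c/\log n$ identified by Bertoin [3].

* Poisson limits for $C_1,C_2,\dots$ in that window are due to Bertoin [4] for random recursive trees, Bertoin and Uribe Bravo [6] for linear preferential attachment trees, and Berzunza and Holmgren [10] for split trees. Baur [2] extended the analysis of cluster sizes in random recursive trees to all regimes $p\to1$.
* For $q=c/\log n$, $1$-stable fluctuations of $C_0$ are due to Schweinsberg [18] and Bertoin [5] for random recursive trees, Berzunza [7] for $b$-ary recursive and linear preferential attachment trees, and Berzunza, Cai and Holmgren [9] for split trees.

These theorems average over the tree. The papers [9, 10] also treat lattice cases and split trees that are not CMJ trees, which we do not consider.

### 1.3 New results

Let $\xi_1>\xi_2>\cdots$ be the atoms of a Poisson process on $(0,\infty)$ with intensity $x^{-2}dx$, and let
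$$S=\lim_{h\downarrow0}\Big(\sum_i\xi_i\mathbf 1_{\{\xi_i>h\}}-\log\frac1h\Big).$$
With $\gamma_E$ Euler's constant, $S-1+\gamma_E$ has the continuous Luria–Delbrück law. This is the $1$-stable law with characteristic function $\exp(-\frac\pi2|x|-ix\log|x|)$.

Let $W=\lim_{t\to\infty}\beta e^{-t}N(t)$, which has mean $1$. Define
$$f(a)=\int_0^\infty e^{-az}\,\mathbb E\chi(z)\,dz,\qquad 
\kappa=\mathbb E[W\log W]+\log\frac{f(1)}\beta-\frac{f'(1)}{f(1)}-\frac{\beta_2}{2\beta}.$$
Write $v\succeq u$ if $v$ is $u$ or a descendant of $u$. For $u\in T(t)$ put
$$G_u=\sum_{v\succeq u}p^{|v|-|u|}\chi_v(t-\sigma_v),\qquad 
B=G_\varnothing+q\sum_{u\ne\varnothing}G_u\mathbf 1_{\{G_u>s\}}.$$
These quantities do not depend on which edges are closed.

**Theorem 1.** *Assume (H1)–(H3). For almost every surviving realisation of the CMJ process, the following hold along all sequences $t\to\infty$, $q\to0$. Only the percolation is random.*

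**(a)** *$C_0/Z^a\to1$ and $C_1/Z^a\to0$ in probability.*

**(b)** *If $qN\to\infty$, then, in the sense of finite-dimensional distributions,*
$$\Big(\frac{B-C_0}{s},\frac{C_1}s,\frac{C_2}s,\dots\Big)\Rightarrow(S,\xi_1,\xi_2,\dots).$$

**(c)** *Suppose that $qN\to\infty$ and that $\mu$ is spread out, meaning that some convolution power of $\mu$ has a nonzero absolutely continuous part. Then $B=Z^a+s(\log(1/\varepsilon)+\kappa+o(1))$. Hence*
$$\Big(\frac{Z^a-C_0}{\varepsilon Z^a}+\log\frac1\varepsilon+\kappa,\ \frac{C_1}{\varepsilon Z^a},\ \frac{C_2}{\varepsilon Z^a},\dots\Big)\Rightarrow(S,\xi_1,\xi_2,\dots).$$

**(d)** *If $qN\to\lambda<\infty$, then $(Z-C_0;C_1,C_2,\dots)$ converges in law to the sum and the decreasing rearrangement of a Poisson$(\lambda)$ number of independent copies of $Z(\mathbf e)$. Here $\mathbf e$ is an independent standard exponential time.*

**Theorem 2 (sharpness).** *Let $\chi\equiv1$.*

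**(i)** *Suppose (H1) holds and (H2) fails. For almost every surviving realisation there are sequences $t\to\infty$, $q\to0$ along which $\max(C_0,C_1)/N^a\to\infty$ in probability. So, given (H1), condition (H2) is necessary and sufficient for Theorem 1(a).*

**(ii)** *There is a deterministic binary CMJ process satisfying (H1) and (H2), and sequences $t\to\infty$, $q\to0$ with $qN\to\infty$, along which $(N^a-C_0)/s+\log(1/\varepsilon)$ is not tight.*

Theorem 1 answers all three questions of [8] for $p\to1$. To my knowledge, even for random recursive trees, the fluctuation theorem had not been proved in this range of $q$, nor almost surely given the tree.

### 1.4 Consequences and examples

**Stopped trees.** The sequences in Theorem 1 may depend on the realisation, so any rule for stopping the growth is allowed. Averaged statements follow by dominated convergence.

In [8] the tree is stopped when its total weight, for a second characteristic $\phi$, reaches $n$. Put $c_\phi=1/\mathbb E\int_0^\infty e^{-z}\phi(z)\,dz$. Under the assumptions of [8], $N/n\to c_\phi$ a.s. [14, Theorem 5.12]. Taking $\chi\equiv1$, we get
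$$\frac{C_0}{n^a}\to c_\phi,\qquad\text{and, if } nq\to\infty,\qquad \Big(\frac{C_i}{qn^a}\Big)_{i\ge1}\Rightarrow\Big(\frac{c_\phi\,\xi_i}{\beta}\Big)_{i\ge1}.$$
The first limit is the main theorem of [8]. The arXiv version prints $1/c_\phi$ there, which is a slip, as its Proposition 1(ii) shows.

**Checking (H2).** Under (H1),
$$\text{(H2) holds as soon as }\hat\Xi(b)\in L^g\text{ for some }b\ge1,\ g>1. \tag{1}$$
Indeed, take $\lambda>0$ so small that $\theta=(1-\lambda)\theta_0+\lambda b<1$. By Hölder's inequality, $\hat\Xi(\theta)\le\hat\Xi(\theta_0)^{1-\lambda}\hat\Xi(b)^\lambda\in L^\gamma$, where $1/\gamma=1-\lambda+\lambda/g$.

For example, consider preferential attachment with arbitrary rates $w_k\ge w_*>0$ satisfying (H1). If $b\ge\theta_0+\theta_0^2/(2w_*)$, then $1+2b/w_i\ge(1+\theta_0/w_i)^2$. Therefore
$$\|\hat\Xi(b)\|_2\le\sum_{k\ge1}\prod_{i<k}(1+2b/w_i)^{-1/2}\le L(\theta_0).$$
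Since $\mu$ has a density, all of Theorem 1 applies to these nonlinear preferential attachment trees. It also applies to the search trees and splitting trees of [8, Section 3], and to its fragmentation trees when $\mu$ is spread out.

**The constant $\kappa$.** For random recursive trees, $L(a)=f(a)=1/a$ and $W$ is exponential, so $\kappa=1-\gamma_E$. For binary search trees, $L(a)=2/(1+a)$, $f(a)=1/a$ and $2W$ is Gamma$(2)$, so $\kappa=2-\gamma_E$. At $q=c/\log n$ these values give the limits in [5, 18] and [7].

**Method.** We fix the tree and reduce the percolation to a sum of independent variables with coefficients $G_u$. Reductions to triangular arrays were used by Janson [15] and in [9], and the split into early and late edges follows Bertoin [5]. The $G_u$ are values of profile polynomials, studied for binary search trees in [12]. We control them by Biggins's method of complex martingales [11].

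## 2. Tools

Until Section 6 we assume (H1)–(H3). After increasing $\theta$ and decreasing $\gamma$, we may use the same $\theta$ and the same $\gamma\in(1,2)$ in (H2) and (H3). The letter $K$ denotes finite constants. If $X$ is a functional of the whole process, $X_u$ denotes the same functional of the process founded by $u$.

We use three classical results.

**Von Bahr–Esseen inequality** [20]. Real or complex martingale differences satisfy
$$\mathbb E\Big|\sum_i d_i\Big|^\gamma\le K\sum_i\mathbb E|d_i|^\gamma. \tag{2}$$

**Nerman's theorem** [17, Theorem 5.4 and Section 7]; see also [16]. Let $\psi$ be a càdlàg random function on $[0,\infty)$, which may depend on the whole process, with $\mathbb E\sup_z e^{-\theta z}|\psi(z)|<\infty$. Then, almost surely as $R\to\infty$,
$$e^{-R}\sum_{\sigma_u\le R}\psi_u(R-\sigma_u)\to\frac W\beta\int_0^\infty e^{-z}\,\mathbb E\psi(z)\,dz. \tag{3}$$

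In particular, for an integrable functional $X\ge0$,
$$e^{-R}\sum_{\sigma_u\le R}X_u\to \frac{W\,\mathbb EX}{\beta}. \tag{4}$$
Summing over unit intervals gives, almost surely, for fixed $\zeta>0$ and $b>1$,
$$\begin{gathered}\sum_{\sigma_u\le R}e^{-\sigma_u}X_u=O(R),\qquad \sum_{\sigma_u\le R}e^{-(1-\zeta)\sigma_u}X_u=O(e^{\zeta R}),\\ \sum_{\sigma_u>R}e^{-b\sigma_u}X_u=O(e^{-(b-1)R}).\end{gathered} \tag{5}$$

**Stone's decomposition** [19], [1, Theorem VII.2.10]. Let $F$ be a spread-out law on $[0,\infty)$ with mean $\beta$ and an exponential moment. Let $\ell$ be Lebesgue measure on $[0,\infty)$. Then $U=\sum_{k\ge0}F^{*k}$ satisfies $\int e^{\zeta z}|U-\ell/\beta|(dz)<\infty$ for some $\zeta>0$.

## 3. Percolation on a fixed tree

Fix a finite rooted tree with vertex weights $w_u\ge0$, and let $\mathbf E$ denote expectation over the percolation. For $u\neq\varnothing$, let $\eta_u$ indicate that the edge from $u$ to its parent is closed. Let $C^u$ be the weight of the cluster of $u$ inside the subtree rooted at $u$, and let $G_u=\mathbf EC^u$. This agrees with the earlier definition of $G_u$. The non-root clusters have weights $C^u$, for those $u$ with $\eta_u=1$. Put
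$$\Gamma=\sum_u(1+|u|)G_u^\gamma .$$

**Lemma 3.** *With $K$ depending only on $\gamma$,*
$$\mathbf E|C_0-G_\varnothing|^\gamma+\mathbf EC_1^\gamma\le Kq\Gamma, \tag{6}$$
$$\mathbf E\Big|C_0-G_\varnothing+\sum_{u\ne\varnothing}(\eta_u-q)G_u\Big|^\gamma+\mathbf E\sum_{u\ne\varnothing}\eta_u|C^u-G_u|^\gamma\le Kq^2\Gamma. \tag{7}$$

*Proof.* Let $I_u$ indicate that the parent of $u$ lies in the root cluster. We have $w_u=G_u-p\sum_{v\text{ child of }u}G_v$. Summing this over the root cluster gives
$$C_0-G_\varnothing=\sum_{u\ne\varnothing}I_u(q-\eta_u)G_u .$$
When the vertices are ordered by generation, the summands are martingale differences. Since $\mathbf E|q-\eta_u|^\gamma\le2q$, (2) gives
$$\mathbf E|C_0-G_\varnothing|^\gamma\le Kq\sum_{u\ne\varnothing}G_u^\gamma. \tag{8}$$

The first expression in (7) equals $\sum_u(1-I_u)(\eta_u-q)G_u$. This is also a martingale sum, and $\mathbf E(1-I_u)\le q|u|$. So (2) gives the required bound.

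For the second term in (7), apply (8) to the subtree at $u$, which is independent of $\eta_u$. The total is at most $Kq^2\sum_u\sum_{v\succ u}G_v^\gamma\le Kq^2\Gamma$.

Finally, $C_1^\gamma\le2\sum_u\eta_u(G_u^\gamma+|C^u-G_u|^\gamma)$. Together with (8), this gives (6). ∎

## 4. The profile polynomial

In this section $a$ is a free complex variable, and a *disc* is a closed disc centred at $1$. Put $d=(1-\theta)/2$. Since $L(\gamma)<1$, there are $\rho<1$ and a disc $D_0$ on which
$$\operatorname{Re}a\ge\theta+d,\qquad |L(a)|>L(2),\qquad L'(a)\ne0,\qquad L(\gamma\operatorname{Re}a)\le\rho^\gamma|L(a)|^\gamma .$$
Define
$$Y(a,t)=e^{-at}\sum_uL(a)^{-|u|}\chi_u(t-\sigma_u),\qquad y(a,t)=\mathbb EY(a,t).$$
Both vanish for $t<0$. The sum is finite because $\mathbb E\sum_ue^{-2\sigma_u}=\sum_kL(2)^k<\infty$. Both functions are analytic in $a$; for $y$ this uses $|L(a)|>L(2)$. Put
$$m(a)=\frac{f(a)L(a)}{-L'(a)},\qquad m=m(1)=\frac{f(1)}\beta>0.$$

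### 4.1 Martingales

Let $\mathcal F_k$ be generated by the lives of the individuals with $|u|<k$. Put $\pi_u(a)=L(a)^{-|u|}e^{-a\sigma_u}$, so that $\mathbb E\sum_{|u|=k}|\pi_u(a)|^\gamma\le\rho^{\gamma k}$ on $D_0$.

Suppose that, given $\mathcal F_k$, the variables $(\Delta_u)_{|u|=k}$ are independent and centred, with $L^\gamma$ norms at most a constant $c$. Then (2) gives
$$\Big\|\sum_{|u|=k}\pi_u(a)\Delta_u\Big\|_\gamma\le Kc\rho^k. \tag{9}$$
Also, let $F$ be a random analytic function on a disc $D$, and let $D'$ be the disc of half the radius. Cauchy's formula gives
$$\big\|\sup\nolimits_{D'}|F|\big\|_\gamma\le2\sup_{a\in D}\|F(a)\|_\gamma. \tag{10}$$

Apply (9) and (10) to the increments of the martingale $M_k(a)=\sum_{|u|=k}\pi_u(a)$, for which $\Delta_u=\hat\Xi_u(a)/L(a)-1$. After shrinking $D_0$, we obtain an analytic limit $W(a)$ with
$$\big\|\sup\nolimits_{D_0}|M_k(a)-W(a)|\big\|_\gamma\le K\rho^k,\qquad \mathbb EW(a)=1,\qquad W^*:=\sup_k\sup_{D_0}|M_k|\in L^\gamma .$$
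Proposition 5 below, with $\chi\equiv1$, shows that $W(1)$ is the variable $W$ of Section 1. We write $W'=W'(1)$. Then $|W'|\le KW^*$ and $\mathbb EW'=0$.

Decomposing at the first generation gives
$$L(a)W(a)=\sum_{|v|=1}e^{-a\sigma_v}W_v(a). \tag{11}$$
The series is dominated by $\sum_{|v|=1}e^{-\theta\sigma_v}W_v^*<\infty$, so it can be differentiated term by term. By (11), $\mathbb P(W=0)<1$ is a fixed point of the offspring generating function, and hence equals the extinction probability. So $W>0$ a.s. on survival.

### 4.2 The mean

**Lemma 4.** *(i) The function $y(a,t)$ is bounded for real $a\in D_0$. It tends to $m$ as $(a,t)\to(1,\infty)$ with $a$ real.*

*(ii) If $\mu$ is spread out, there are a disc $D$ and $\zeta_0\in(0,d/2]$ such that $|y(a,t)-m(a)|\le Ke^{-\zeta_0t}$ for all $a\in D$ and $t\in\mathbb R$.*

*Proof.* Put $F_a(dz)=L(a)^{-1}e^{-az}\mu(dz)$, which has total mass $1$, and $U_a=\sum_{k\ge0}F_a^{*k}$. For $z\ge0$ let $g_a(z)=e^{-az}\mathbb E\chi(z)$ and $\bar F_a(z)=F_a((z,\infty))$. Then $y(a,\cdot)=U_a*g_a$ and $|g_a(z)|+|\bar F_a(z)|\le Ke^{-dz}$.

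(i) We follow Feller's proof of the renewal theorem [13, XI.2]. For real $a$,
$$U_a([x,x+1])\le U_a([0,1])\le e\sum_k\big(L(a+1)/L(a)\big)^k\le K.$$
This gives boundedness.

Let $(a_n,t_n)\to(1,\infty)$. Pass to a subsequence along which $U_{a_n}(t_n+\cdot)$ converges vaguely to a measure $\nu$. Since $F_{a_n}\to F_1$ in total variation, $\nu=\nu*F_1$. As $F_1$ is non-lattice and $\nu$ is bounded on unit intervals, the Choquet–Deny lemma shows that $\nu$ is $c$ times Lebesgue measure, for some $c$.

The functions $g_{a_n}$ and $\bar F_{a_n}$ converge uniformly, under a common exponential bound, to a.e. continuous limits. Hence $y(a_n,t_n)\to cf(1)$ and $1=U_{a_n}*\bar F_{a_n}(t_n)\to c\beta$. So every subsequential limit of $y(a_n,t_n)$ equals $m$.

(ii) Let $\mathcal A$ be the convolution Banach algebra of complex measures on $[0,\infty)$ with norm $\int e^{\zeta_0z}|\nu|(dz)$. By Stone's decomposition, we can choose $\zeta_0\in(0,d/2]$ so that $U_1-\ell/\beta\in\mathcal A$. The measure
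$$Q_a=(\delta_0-F_a)*(\delta_0+\ell)=\delta_0-F_a+\bar F_a(z)\,dz$$
lies in $\mathcal A$ and depends continuously on $a$. Its total mass is $-L'(a)/L(a)$.

The convolution inverse of $\delta_0+\ell$ is $\delta_0-e^{-z}dz$. So $Q_1$ has the inverse
$$U_1*(\delta_0-e^{-z}dz)=\beta^{-1}e^{-z}dz+(U_1-\ell/\beta)*(\delta_0-e^{-z}dz)\in\mathcal A .$$
Hence $Q_a^{-1}$ exists and is bounded in $\mathcal A$ on a small disc.

Since $U_a*Q_a=\delta_0+\ell$, we have $y(a,\cdot)=Q_a^{-1}*h_a$ with $h_a=g_a+\ell*g_a$. Now $|h_a(t)-f(a)|\le Ke^{-\zeta_0t}$ for all real $t$, and $Q_a^{-1}$ has total mass $-L(a)/L'(a)$. The claim follows. ∎

### 4.3 Almost sure convergence

**Proposition 5.** *There are a disc $D$ and a random variable $H\in L^\gamma$, with $H\ge W^*$, such that the following hold almost surely.*

*(i) $Y(a,t)\le H$ for all real $a\in D$ and all $t$. Moreover $Y(a,t)\to mW(1)$ as $(a,t)\to(1,\infty)$ with $a$ real.*

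*(ii) If $\mu$ is spread out, there is a constant $\zeta>0$ such that $|Y(a,t)-m(a)W(a)|\le He^{-\zeta t}$ for all $a\in D$ and $t\ge0$.*

*Proof.* By linearity we may assume that $\chi$ is nondecreasing. Put $V(a)=m(a)W(a)$ and $\chi^*=\sup_ze^{-\theta z}\chi(z)$. If $\mu$ is not spread out, set $\zeta_0=d/2$.

*Step 1: constants.* Let
$$J_k=\sum_{|u|\le k}L(2)^{-|u|}e^{-\theta\sigma_u}(1+\chi_u^*).$$
Minkowski's inequality, applied conditionally one generation at a time, gives $\|J_k\|_\gamma\le K^{k+1}$. Take $k=\lfloor ct\rfloor$, with $c>0$ so small that $\|J_k\|_\gamma\le Ke^{\zeta_0t/2}$. Then choose $\zeta\in(0,\zeta_0/6]$ with $\rho^c\le e^{-4\zeta}$.

For $a$ near $1$, let $a^*$ be the real solution of $L(a^*)=|L(a)|$. Then $a^*\ge\operatorname{Re}a$, and $a^*\to1$ as $a\to1$. We work in discs on which $a^*-\operatorname{Re}a\le\zeta/2$. Comparing term by term and using Lemma 4(i),
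$$|y(a,z)|\le e^{(a^*-\operatorname{Re}a)z}\,y(a^*,z)\le Ke^{\zeta t}\qquad(z\le t). \tag{12}$$

*Step 2: a fixed time.* Define
$$Y^{(j)}=e^{-at}\sum_{|u|<j}L(a)^{-|u|}\chi_u(t-\sigma_u)+\sum_{|u|=j}\pi_u(a)\,y(a,t-\sigma_u). \tag{13}$$
This equals $Y(a,t)$ for all large $j$. Its increments are $Y^{(j+1)}-Y^{(j)}=\sum_{|u|=j}\pi_u(a)\Delta_u(t-\sigma_u)$, where
$$\Delta(z)=e^{-az}\chi(z)+L(a)^{-1}\int e^{-ax}y(a,z-x)\,\Xi(dx)-y(a,z).$$
By the renewal equation, $\Delta(z)$ is centred. By (12), $\|\Delta(z)\|_\gamma\le Ke^{\zeta t}$ for $z\le t$. Sum (9) over $j\ge k$ and apply (10). On a small disc $D$ this gives
$$\big\|\sup\nolimits_D|Y(\cdot,t)-Y^{(k)}|\big\|_\gamma\le Ke^{\zeta t}\rho^k\le Ke^{-3\zeta t}.$$

Next we compare $Y^{(k)}$ with $m(a)M_k(a)$. The first term in (13) has modulus at most $e^{-dt}J_k$. If $\mu$ is spread out, Lemma 4(ii) then gives
$$|Y^{(k)}-m(a)M_k(a)|\le Ke^{-\zeta_0t}J_k\qquad(a\in D).$$
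In general, put $\omega(a,x)=\sup_{z\ge x}|y(a,z)-m(a)|$. For real $a$, treating $\sigma_u>t/2$ and $\sigma_u\le t/2$ separately gives
$$|Y^{(k)}-m(a)M_k(a)|\le Ke^{-dt/2}J_k+\omega(a,t/2)W^*.$$

Combine these bounds with the bound on $M_k(a)-W(a)$. We obtain random variables $\mathcal E_t$ with $\|\mathcal E_t\|_\gamma\le Ke^{-3\zeta t}$ such that
$$|Y(a,t)-V(a)|\le\mathcal E_t+\omega(a,t/2)W^*\qquad(a\in D\text{ real}). \tag{14}$$
If $\mu$ is spread out, we also have
$$|Y(a,t)-V(a)|\le\mathcal E_t\qquad(a\in D). \tag{15}$$

*Step 3: all times.* Divide each interval $[j,j+1]$ into $\lceil e^{\zeta j}\rceil$ equal parts. Summing over the resulting grid, we have $H_0:=W^*+\sum_te^{\zeta t}\mathcal E_t\in L^\gamma$.

For real $a$, the function $e^{at}Y(a,t)$ is nondecreasing in $t$. Applying (14) at the two grid points next to $t$ gives, for all $t\ge0$,
$$|Y(a,t)-V(a)|\le KH_0\big(e^{-\zeta t}+\omega(a,(t-1)/2)\big). \tag{16}$$
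With Lemma 4(i), this proves (i).

If $\mu$ is spread out, the right side of (16) is at most $KH_0e^{-\zeta t}$. Let $t_1$ be the last grid point with $t_1\le t$. For complex $a$ in a smaller disc, comparing term by term gives
$$|e^{at}Y(a,t)-e^{at_1}Y(a,t_1)|\le e^{a^*t}Y(a^*,t)-e^{a^*t_1}Y(a^*,t_1)\le KH_0e^{(a^*-\zeta)t}.$$
Divide by $|e^{at}|$ and use (15) at $t_1$. This proves (ii), with exponent $\zeta/2$. ∎

## 5. Proof of Theorem 1

Part (c) needs one more almost sure limit.

**Lemma 6.** *Let $\Lambda(R)=\sum_{\sigma_u\le R}e^{-\sigma_u}W_u$. Almost surely, as $R\to\infty$,*
$$\beta\Lambda(R)=\Big(R+\frac{\beta_2}{2\beta}\Big)W+W'+o(1).$$

*Proof.* Evaluate (11) and its derivative at $a=1$:
$$W=\sum_{|v|=1}e^{-\sigma_v}W_v,\qquad W'-\beta W=\sum_{|v|=1}e^{-\sigma_v}(W_v'-\sigma_vW_v).$$
So $\Phi_u=e^{-\sigma_u}\big(W_u'+(R-\sigma_u)W_u\big)$ satisfies
$$\Phi_u-\sum_{v\text{ child of }u}\Phi_v=\beta e^{-\sigma_u}W_u.$$
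The sum over $u\in T(R)$ telescopes to
$$\beta\Lambda(R)=W'+RW-e^{-R}\sum_{\sigma_u\le R}\psi_u(R-\sigma_u),$$
where
$$\psi(z)=\sum_{|v|=1,\ \sigma_v>z}e^{z-\sigma_v}\big(W_v'+(z-\sigma_v)W_v\big).$$
This function is càdlàg, and $e^{-\theta z}|\psi(z)|\le K\sum_{|v|=1}e^{-\theta\sigma_v}W_v^*\in L^1$. Since $\mathbb EW=1$ and $\mathbb EW'=0$,
$$\int_0^\infty e^{-z}\mathbb E\psi(z)\,dz=\int e^{-x}\int_0^x(z-x)\,dz\,\mu(dx)=-\frac{\beta_2}2 .$$
Now apply (3). ∎

Below we apply (3)–(5) to countably many functionals, none of which depends on $t$ or $q$. Fix a realisation with $W>0$ for which these limits hold, Lemma 6 holds, and Proposition 5 holds in every subtree. From now on constants may depend on this realisation.

Let $t\to\infty$ and $q\to0$, with $pL(a)=1$. Then
$$G_u=e^{a(t-\sigma_u)}Y_u(a,t-\sigma_u),\qquad Z^a=e^{at}Y(1,t)^a,\qquad Y(1,t)^a\to mW>0. \tag{17}$$
Put $b=(1+\gamma)/2>1$. Eventually $a\gamma\ge b$.

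### Part (a)

By (17) and Proposition 5(i), $G_\varnothing/Z^a\to1$ and
$$\Gamma\le KZ^{a\gamma}\sum_u(1+|u|)e^{-b\sigma_u}H_u^\gamma\le KZ^{a\gamma}. \tag{18}$$
The series is almost surely finite because its mean is $\mathbb E[H^\gamma]\sum_k(1+k)L(b)^k$. Now (6) gives (a).

### Part (b)

Put $r=\log(1/\varepsilon)$, so that $q=\beta e^{-r}$ and $(1-a)r\to0$. The assumption $qN\to\infty$ means that $t-r\to\infty$. Let
$$x_u=\frac{G_u}s=e^{r-a\sigma_u}\,\frac{Y_u(a,t-\sigma_u)}{Y(1,t)^a}.$$
Fix $A\ge0$. Call $u$ *early* if $\sigma_u\le r+A$, and *late* otherwise.

*Late vertices.* We have $x_u\le Ke^{-a(\sigma_u-r)}H_u$. So (5) gives
$$q\sum_{u\text{ late}}x_u^\gamma\le Ke^{-(b-1)A}, \tag{19}$$
with $K$ independent of $A$.

*Early vertices.* Let $\tilde W$ have the law of $W$, and let $\tilde{\mathbb E}$ average over $\tilde W$ only. Let $\nu_A$ be the image of the finite measure
$$We^z\mathbf 1_{\{z\le A\}}\,dz\otimes\mathbb P(\tilde W\in dw)$$
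under the map $(z,w)\mapsto e^{-z}w/W$. We claim that
$$q\sum_{u\text{ early}}\delta_{x_u}\to\nu_A\quad\text{weakly on }[0,\infty). \tag{20}$$

By (4), for real $z$ and for $w$ rational or infinite,
$$q\,\#\{u:\sigma_u\le r+z,\ W_u\le w\}\to We^z\,\mathbb P(\tilde W\le w).$$
This proves (20) with $\bar x_u=e^{r-\sigma_u}W_u/W$ in place of $x_u$.

To pass from $\bar x_u$ to $x_u$, define for large integers $j$
$$\Omega^j=\sup\{|Y(a',z)-mW|:\ a'\in[1-1/j,1],\ z\ge j\}.$$
By Proposition 5(i) and dominated convergence, $\mathbb E\Omega^j\to0$. For fixed $j$, eventually $|Y_u(a,t-\sigma_u)-mW_u|\le\Omega^j_u$ for all early $u$. So, for fixed $A'>0$, (4) gives
$$\limsup\ q\sum_{r-A'<\sigma_u\le r+A}|x_u-\bar x_u|\le K_{A,A'}\,\mathbb E\Omega^j .$$
Letting $j\to\infty$ shows that the left side is $0$. The vertices with $\sigma_u\le r-A'$ carry mass $O(e^{-A'})$ in (20). Letting $A'\to\infty$ proves the claim.

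The measure $\nu_A$ has total mass $We^A$ and no atoms in $(0,\infty)$. Direct integration gives
$$\nu_A((x,\infty))=\tilde{\mathbb E}\min\Big(We^A,\frac{\tilde W}x\Big),\qquad 
\int_{[0,1]}x\,\nu_A(dx)=\tilde{\mathbb E}\big[\tilde W(A+\log W-\log\tilde W)_+\big]. \tag{21}$$

*All vertices.* Combine (19), (20) and (21), and let $A\to\infty$. For every $x>0$,
$$q\,\#\{u:x_u>x\}\to1/x. \tag{22}$$
Also $q\sum_ux_u^\gamma\mathbf 1_{\{x_u\le h\}}\le Ke^Ah^\gamma+Ke^{-(b-1)A}$ for every $A$. Hence
$$\lim_{h\downarrow0}\ \limsup\ q\sum_ux_u^\gamma\mathbf 1_{\{x_u\le h\}}=0. \tag{23}$$

*Conclusion.* By (18), $q^2\Gamma/s^\gamma=O(q^{2-\gamma})\to0$. So (7) has two consequences, each up to an error that tends to $0$ in probability.

First, $C_i/s$ is the $i$-th largest of the numbers $\eta_ux_u$. Here we use that ranking is a contraction in the supremum norm. Second, for $h\in(0,1)$ and with sums over $u\ne\varnothing$, the variable $(B-C_0)/s$ equals
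$$\sum_{x_u>h}\eta_ux_u\ -\ q\sum_{h<x_u\le1}x_u\ +\ \sum_{x_u\le h}(\eta_u-q)x_u. \tag{24}$$

The $\eta_u$ are independent Bernoulli$(q)$ variables. By (22), the points $x_u>h$ with $\eta_u=1$ converge in law, as a finite point process, to the points $\xi_i>h$. Also by (22), $q\sum_{h<x_u\le1}x_u\to\log(1/h)$. By (2) and (23), the limit superior of the $L^\gamma$ norm of the last sum in (24) tends to $0$ as $h\downarrow0$. Letting $h\downarrow0$ proves (b).

### Part (c)

We expand $G_\varnothing-Z^a$ and $B-G_\varnothing$ separately.

By Proposition 5(ii) and Cauchy's formula, $\partial_aY(a,t)\to m'(1)W+mW'$ as $(a,t)\to(1,\infty)$. We have
$$\frac{G_\varnothing}{Z^a}=\frac{Y(a,t)}{Y(1,t)}\,Y(1,t)^{1-a}$$
and $1-a\sim\varepsilon$. Therefore
$$\frac{G_\varnothing-Z^a}s\to\log(mW)-\frac{m'(1)}m-\frac{W'}W. \tag{25}$$

Next, $(B-G_\varnothing)/s=q\sum_{u\ne\varnothing}x_u\mathbf 1_{\{x_u>1\}}$. The root satisfies $qx_\varnothing\to\beta$. By (19) and (20),
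$$\frac{B-G_\varnothing}s=q\sum_{u\text{ early}}x_u-\beta-\int_{[0,1]}x\,\nu_A(dx)+O(e^{-(b-1)A})+o(1). \tag{26}$$
Here the sum includes the root, and the $O$-constant does not depend on $A$.

By Proposition 5(ii), uniformly over early $u$,
$$|Y_u(a,t-\sigma_u)-mW_u|\le KH_u\big(e^{-\zeta(t-\sigma_u)}+\varepsilon\big).$$
Moreover $e^{-a\sigma_u}=e^{-\sigma_u}(1+O(\varepsilon r))$ and $Y(1,t)^a=mW(1+O(\varepsilon+e^{-\zeta t}))$. For fixed $A$, (5) therefore gives
$$q\sum_{u\text{ early}}x_u=\frac{\beta\Lambda(r+A)}W+O\big(\varepsilon r^2+e^{-\zeta(t-r)}+re^{-\zeta t}\big).$$
The error tends to $0$. By Lemma 6, the right side equals
$$r+A+\frac{\beta_2}{2\beta}+\frac{W'}W+o(1).$$

By (21), the integral in (26) differs from $A+\log W-\mathbb E[W\log W]$ by a quantity that tends to $0$ as $A\to\infty$. Letting $A\to\infty$ in (26), we get
$$\frac{B-G_\varnothing}s-r\to\frac{\beta_2}{2\beta}+\frac{W'}W-\beta-\log W+\mathbb E[W\log W]. \tag{27}$$

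Add (25) and (27). The terms $W'/W$ and $\log W$, which depend on the realisation, cancel. Since
$$\frac{m'(1)}m=\frac{f'(1)}{f(1)}-\beta+\frac{\beta_2}\beta,$$
we obtain $(B-Z^a)/s-r\to\kappa$. This proves (c).

### Part (d)

Apply (3) to $\psi(z)=g(Z(z))$, with $g$ in a countable convergence-determining class of bounded continuous functions. It shows that the empirical law of the subtree weights $Z_u(t-\sigma_u)$, $u\in T(t)$, converges to the law of $Z(\mathbf e)$. Hence the weights of the subtrees below closed edges converge in law to a Poisson$(\lambda)$ sample from that law.

The probability that some closed edge lies below another is at most
$$q^2\sum_{u\in T(t)}|u|\le q^2e^{3t/2}\sum_u|u|e^{-3\sigma_u/2}.$$
The series has finite mean and $q=O(e^{-t})$, so this probability tends to $0$. Outside that event, these subtrees are exactly the non-root clusters. This completes the proof of Theorem 1. ∎

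## 6. Proof of Theorem 2

### Part (i)

Under (H1) alone, Nerman's ratio theorem [17, Theorem 6.3] gives $N(t+1)/N(t)\to e$ a.s. on survival. So $\log N(t)\sim t$.

List the individuals $u_1,u_2,\dots$ by birth time, breaking ties by generation and then lexicographically. On survival, $\sigma_{u_j}\sim\log j$. Each $u_j$ is determined by the lives of its predecessors, so the $\Xi_{u_j}$ are i.i.d. (On extinction, extend the sequence by independent copies.)

Since (H2) fails, (1) shows that $\mathbb E[\hat\Xi(2)^g]=\infty$ for every $g>1$. Fix a rational $c\in(0,1)$. By the Borel–Cantelli lemma, almost surely $\hat\Xi_{u_j}(2)>2j^{1-c/2}$ for infinitely many $j$. Also
$$\hat\Xi(2)=2\int_0^\infty e^{-2z}\,\Xi([0,z])\,dz\le2\sup_ze^{-z}\,\Xi([0,z]).$$
So for each such $j$ there is an age $z$ with $\Xi_{u_j}([0,z])>e^zj^{1-c/2}$. If $j$ is large, then at time $t=\sigma_{u_j}+z$ the vertex $u_j$ has at least $N(t)^{1-c}$ children.

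Choose $c_n\to0$, and corresponding times $t_n\to\infty$ with $N(t_n)^{c_n}\to\infty$. Choose $q_n\to0$ so that $a=1-2c_n$. With probability tending to $1$, the cluster of that vertex has at least $\frac12N^{1-c_n}=\frac12N^{c_n}N^a$ vertices. ∎

### Part (ii)

For $\varrho\in(1,2)$, let $h$ solve $e^{-h}+e^{-\varrho h}=1$. Let every individual have two children, at ages $h$ and $\varrho h$. Then (H2) holds, and (H1) holds when $\varrho$ is irrational.

There are $N(t)+1$ individuals outside $T(t)$ whose parents lie in $T(t)$. They are born in $(t,t+2h]$ and satisfy $\sum e^{-\sigma_v}=1$. Hence $e^t\le N(t)+1\le e^{t+2h}$. Put
$$P_\varrho(t)=e^{-t}\sum_{u\in T(t)}\Big(|u|-\frac t\beta\Big),\qquad O_n=\{\varrho:|P_\varrho(t)|>t^{1/3}\text{ for some }t>n\}.$$

*$O_n$ is open.* By right-continuity we may take $t$ not to be a birth time. Then $T(t)$ is locally constant in $\varrho$, and $\beta$ is continuous in $\varrho$.

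*$O_n$ is dense.* Fix a rational $\varrho$. The positive constants $c_i$ and $K$ below depend only on $\varrho$. The birth times lie in a lattice, so there are arbitrarily large times $t$ at which at least $c_1e^t$ individuals are born.

Such an individual has $i$ steps of length $h$ and $j$ steps of length $\varrho h$ in its ancestry, with $h(i+\varrho j)=t$. Its depth $i+j=t/h-(\varrho-1)j$ determines $(i,j)$. Each depth class therefore has size
$$\binom{i+j}i=e^t\,\mathbb P\big(\mathrm{Bin}(i+j,e^{-h})=i\big)\le Ke^t/\sqrt t .$$

Now replace $\varrho$ by a sufficiently close $\varrho'>\varrho$, with corresponding constants $h'$ and $\beta'$. These individuals are now born at times $h'(t/h+(\varrho'-\varrho)j)$. So the depth classes are born one after another, in order of decreasing depth. They are all born during $(t-1,t+1)$, with no other births between them.

Take the shortest initial run of classes and the shortest final run of classes that each contain at least $c_1e^t/4$ individuals. For large $t$, at least $c_2\sqrt t$ classes lie between the two runs. So the mean depth of one run differs from $t/\beta'$ by at least $c_2\sqrt t/2$. Write that run as $T(t_2)\setminus T(t_1)$, with $|t_i-t|\le1$. Then
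$$c_3e^t\sqrt t\le\Big|\sum_{u\in T(t_2)\setminus T(t_1)}\Big(|u|-\frac t{\beta'}\Big)\Big|\le Ke^t\big(|P_{\varrho'}(t_1)|+|P_{\varrho'}(t_2)|+1\big).$$
If $t$ was chosen large enough, this forces $\varrho'\in O_n$. So $O_n$ is dense.

*Conclusion.* By Baire's theorem, $\bigcap_nO_n$ contains an irrational $\varrho$. Let $t\to\infty$ along times with $|P_\varrho(t)|>t^{1/3}$, and let $q=t^{-3}$. All depths are $O(t)$ and $\log N=t+O(1)$. Hence $s\asymp qe^t$, and
$$G_\varnothing=N-q\sum_{u\in T(t)}|u|+O(qN),\qquad N^a=N-\frac{qNt}\beta+O(qN).$$
Thus $G_\varnothing-N^a=-qe^tP_\varrho(t)+O(s)$.

Since $G_u\le Ke^{t-\sigma_u}$, only $O(\log t)$ generations contain vertices with $G_u>s$. In each generation the $G_u$ sum to at most $N$. So $B-G_\varnothing=O(s\log t)$, and for large $t$,
$$\frac{|B-N^a|}s\ge c_4t^{1/3}\gg\log\frac1\varepsilon .$$
By Theorem 1(b), $(B-C_0)/s$ is tight. Hence $(N^a-C_0)/s+\log(1/\varepsilon)$ is not tight. ∎
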